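\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\w}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Ltri}{\mathcal L_{\mathrm{tri}}}
\newcommand{\Ltwo}{\mathcal L_{\mathrm{two}}}
\newcommand{\Ltop}{\mathcal L_{\mathrm{top}}}
\newcommand{\Lbot}{\mathcal L_{\mathrm{bot}}}

\title{Balanced Exchange with Marginal Preferences:\\ A Complete Classification of Tier Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the balanced exchange of indivisible objects when preferences are responsive and the designer observes only rankings of single objects. Manjunath and Westkamp describe domains of such rankings by the tiers that are open to endowed and to non-endowed objects. Under assumptions on the richness of the domain and the size of the market, they find that the trichotomous domain is essentially the only maximal one on which efficiency and individual rationality can be guaranteed \emph{unambiguously}.

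We remove these assumptions and settle the existence question for every number of agents, all endowment sizes, and every union of such domains. A mechanism with both guarantees exists if and only if none of eleven explicit obstructions applies. If two agents own at least four objects each and the others own at least three in total, there are exactly \emph{two} maximal unions. One extends the trichotomous domain. The other lets agents sort non-endowed objects into two adjacent tiers and rank their endowments in any number of tiers. The size condition is optimal.
\end{abstract}

\section{Introduction}

In a balanced exchange, such as a reallocation of work shifts, each agent gives up as many objects as she receives and no money changes hands. Agents care about bundles, but a platform can usually ask only for their \emph{marginal preferences}, their rankings of single objects. The platform would then like to select an allocation that is efficient and individually rational however these rankings extend to responsive preferences over bundles. We call such an allocation a \emph{solution}. Solutions need not exist. Which restrictions on marginal preferences ensure that they do?

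\citet{MW25} pose this question for domains given by two sets of scores, $\mathcal E$ for endowed objects and $\mathcal N$ for non-endowed ones. They show that solutions exist on the \emph{trichotomous} domain, where there are three tiers and endowed objects lie in the top two. Their Theorem~1 is a converse: if solutions always exist, then $\mathcal E$ lies within the two highest scores. It assumes that at least three agents own at least four objects each, and that the highest and lowest scores belong to $\mathcal N$. Its proof also uses the lowest score as a veto, that is, as a score strictly below all of $\mathcal E$. This leaves open what happens in other markets, without a veto, or when agents may use different sets of scores.

Our main result, Theorem~\ref{thm:main}, answers all three questions. It gives a necessary and sufficient condition for existence that applies to every market and to every union of $(\mathcal E,\mathcal N)$ domains. The condition has three notable consequences.

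First, call a market \emph{large} if two agents own at least four objects each and the remaining agents own at least three objects between them. In a large market there are exactly two maximal unions. Both admit all agents for whom the endowment is a best bundle or a worst bundle. The first adds the trichotomous rankings. The second instead adds the rankings in which the non-endowed objects occupy at most two adjacent tiers, with no limit on the number of tiers for endowed objects. The second domain suits a platform that asks only ``yes'' or ``no'' about other people's shifts but lets workers grade their own shifts finely.

Second, the veto matters. With it, the conclusion of Manjunath and Westkamp holds in every large market and in no other market. Without it, their conclusion can fail even when the extreme scores belong to $\mathcal N$ (Example~\ref{ex:veto}).

Third, smaller markets admit much larger domains. Suppose, for instance, that at most one agent owns more than two objects. Then it suffices that nobody ranks a non-endowed object strictly between two endowed ones.

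The existence results are the harder part. An allocation may admit no improving cycle of single-object trades and yet be inefficient for some extension of the rankings. We decompose a potential efficiency gain into chains of trades and count the chains in one strongly connected component. The count produces a cycle that raises a suitably chosen objective. Our classification concerns existence on domains that restrict the pattern of tiers. We do not study incentives.

\paragraph{Relation to the literature.}
The model generalizes the housing market of \citet{SS74}. \citet{MW21} construct efficient, individually rational, and strategy-proof priority mechanisms on a subdomain of the trichotomous domain. The closest work is \citet{MW25}, from which we take the question and the description of domains by scores. Our obstruction O1 is their Example~1, and our constructions for O2 and O3 adapt the two profiles in the proof of their Theorem~1. Our component argument develops their device of letting each agent point to a best object that she would acquire.

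Efficiency under all extensions of ordinal rankings is studied by \citet{BEF03} and \citet{BEL10}. \citet{Aziz19} characterize it, and test it for a given allocation, when bundle sizes are free. \citet{CF24} take a different route from ours. They allow all strict rankings, weaken efficiency to the absence of improving single-object cycles, and characterize top trading cycles.

\paragraph{Organization.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:max} states the classification, derives the maximal domains, and shows that each obstruction rules out existence. Section~\ref{sec:exist} proves existence in all remaining cases.

\section{Model}\label{sec:model}

There are $n\ge2$ agents and a finite set $O$ of objects, partitioned into non-empty endowments $\omega(1),\dots,\omega(n)$. Objects in $\omega(i)$ are agent $i$'s \emph{own} objects, and all others are \emph{foreign} to her. Put $k_i=|\omega(i)|$ and label the agents so that
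\[
k_1\ge k_2\ge\dots\ge k_n .
\]
We call this list the \emph{market}. Agents $3,\dots,n$ are \emph{minor}, and $r=k_3+\dots+k_n$ is the number of objects they own. If $n=2$, then $r=0$ and we set $k_3=0$. An \emph{allocation} $\mu$ partitions $O$ into bundles with $|\mu(i)|=k_i$. We write $X+o$ for $X\cup\{o\}$ and $X-o$ for $X\setminus\{o\}$.

Agent $i$'s \emph{marginal preference} $\succsim_i$ is a weak order on $O$. Its indifference classes are her \emph{tiers}, and a set $\{p:p\succsim_i o\}$ is an \emph{upper set}. A weak order $R_i$ on bundles of size $k_i$ is \emph{responsive} to $\succsim_i$ if, whenever $o\in X$ and $p\notin X$, we have $X\mathrel{R_i}(X-o+p)$ exactly when $o\succsim_i p$. We fix an integer-valued representation $u_i$ of $\succsim_i$ and extend it additively to bundles.

\subsection{Unambiguous Properties}

Fix a profile of marginal preferences. An allocation is \emph{unambiguously individually rational} (IR) if, at every responsive extension of the profile, each agent weakly prefers her bundle to her endowment. It is \emph{unambiguously efficient} if it is Pareto efficient at every responsive extension. A \emph{solution} has both properties.

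Agent $i$ \emph{gains} from $X$ to $Y$, at the upper set $U$, if $|Y\cap U|>|X\cap U|$. If she gains at no upper set, $X$ \emph{dominates} $Y$. Two bundles are \emph{equivalent} if they contain equally many objects from each of her tiers. A \emph{challenge} to $\mu$ is an allocation $\nu$ at which some agent gains and every agent who does not gain has an equivalent bundle. A challenge is an \emph{improvement} if $\nu(i)$ dominates $\mu(i)$ for every $i$. An allocation with no improvement is \emph{undominated}.

The following lemma is standard. Its first half is Proposition~1 of \citet{MW25}.

\begin{lemma}\label{lem:basic}
An allocation $\mu$ is IR if and only if $\mu(i)$ dominates $\omega(i)$ for every $i$. It is unambiguously efficient if and only if it has no challenge.
\end{lemma}

\begin{proof}
Suppose $X$ dominates $Y$, and list $X\setminus Y$ and $Y\setminus X$ from best to worst. Each entry of the first list is weakly better than the corresponding entry of the second. So every responsive preference ranks $X$ weakly above $Y$, and strictly above unless they are equivalent. If instead $i$ gains from $X$ to $Y$ at $U$, then for small $\varepsilon>0$ the additive values $\mathbf 1_U+\varepsilon u_i$ define a responsive preference that ranks $Y$ strictly above $X$. Extensions can be chosen separately for each agent, so both claims follow.
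\end{proof}

\subsection{Domains of Marginal Preferences}

The \emph{word} of a marginal preference lists its tiers from best to worst. A tier is written \w{E} if it has only own objects, \w{N} if it has only foreign objects, and \w{B} if it has both. A word \emph{contains} every word obtained from it by deleting letters and changing \w{B}'s into \w{E}'s or \w{N}'s. For example, an agent's word contains \w{ENE} exactly when she ranks a foreign object strictly between two own objects.

A \emph{language} is a set of words that includes every word contained in one of its members. Its \emph{domain} consists of the profiles in which every agent's word belongs to the language. A language is \emph{viable} in a market if every profile in its domain has a solution. In other words, its domain admits an unambiguously efficient and unambiguously individually rational marginal mechanism.

A \emph{scale} is a pair $(\mathcal E,\mathcal N)$ of sets of integers. Its language consists of the words that arise when own objects receive scores in $\mathcal E$ and foreign objects receive scores in $\mathcal N$. These are the domains of \citet{MW25}. Languages are precisely the unions of languages of scales, so they also cover platforms on which each agent chooses her scale from a menu.

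Let a star denote arbitrary repetition, and let $\langle\cdot\rangle$ denote the language generated by the given words. Four languages play a special role:
\[
\Ltri=\langle\w{BBN^*}\rangle,\qquad
\Ltwo=\langle\w{E^*BBE^*}\rangle,\qquad
\Ltop=\langle\w{E^*BN^*}\rangle,\qquad
\Lbot=\langle\w{N^*BE^*}\rangle .
\]
The first is the trichotomous domain, with unacceptable objects ranked freely. The second puts the foreign objects in at most two adjacent tiers. The third consists of the words that do not contain \w{NE}. An agent with such a word is \emph{top-endowed}: her endowment dominates every bundle. The fourth consists of the words that do not contain \w{EN}. Such an agent is \emph{bottom-endowed}: every bundle dominates her endowment. All other agents are \emph{interior}.

\section{Maximal Domains for Unambiguous Efficiency and Individual Rationality}\label{sec:max}

We begin with an example showing that a tie at the lowest score cannot replace a veto.

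\begin{example}\label{ex:veto}\upshape
Let $\mathcal E=\{0\}$ and $\mathcal N=\{0,1,2\}$. Both extreme scores belong to $\mathcal N$, and $\mathcal E$ is not within the two highest scores. Yet every agent is bottom-endowed, so every allocation is IR, and a serial dictatorship finds a solution in any market (Lemma~\ref{lem:bottom}). Theorem~1 of \citet{MW25} therefore needs the veto that its proof uses. \hfill$\circ$
\end{example}

To state the classification, write \w{[EN]} for ``\w{EN} or \w{B}'' and \w{[NE]} for ``\w{NE} or \w{B}''. A language \emph{includes} a bracketed expression if it includes at least one of the words that the expression stands for. Thus it includes \w{NE[EN]} if it includes \w{NEEN} or \w{NEB}.

\begin{theorem}\label{thm:main}
A language is viable in a market if and only if none of the following obstructions applies.
\[
\begin{array}{l|l|l}
 &\text{\upshape The market satisfies}&\text{\upshape and the language includes}\\ \hline
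\mathrm{O1}&k_2\ge2&\w{ENE}\text{ and }\w{NEN}\\ \hline
\mathrm{O2}&k_2\ge4,\ r\ge3&\w{NE[EN]}\\
\mathrm{O3}&k_2\ge3,\ r\ge2&\w{NNEN}\\
\mathrm{O4}&k_2\ge3,\ r\ge1&\w{N[NE][EN]}\\
\mathrm{O5}&k_2\ge3,\ k_1\ge4,\ r\ge1&\w{NE[EN]}\text{ and }\w{NNEN}\\
\mathrm{O6}&k_2\ge3,\ k_1\ge5&\w{[NE]E[EN]}\text{ and at least one of }\w{NNEN},\ \w{NBB}\\ \hline
\mathrm{O7}&k_2\ge3,\ r\ge3&\w{[EN]N[NE]}\\
\mathrm{O8}&k_2\ge3,\ r\ge2&\w{[EN]N[NE]}\text{ and }\w{BN}\\
\mathrm{O9}&k_2\ge3,\ k_1\ge4,\ r\ge1&\w{[EN]N[NE]},\ \w{[EN][NE]E},\text{ and }\w{BN}\\
\mathrm{O10}&k_2\ge3,\ k_1\ge4,\ k_3\ge2&\w{[EN]N[NE]}\text{ and }\w{[EN][NE]E}\\
\mathrm{O11}&k_2\ge3,\ k_1\ge5&\w{[EN]N[NE]}\text{ and at least one of }\w{ENEE},\ \w{BBE}
\end{array}
\]
\end{theorem}

When $k_2=1$, every language is viable. When $k_2=2$, only O1 matters. At the other end are the \emph{large} markets, those with $k_2\ge4$ and $r\ge3$.

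\begin{corollary}\label{cor:large}
In a large market, a language is viable if and only if it is a subset of
\[
\Ltri\cup\Ltop\cup\Lbot\qquad\text{or}\qquad\Ltwo\cup\Ltop\cup\Lbot .
\]
In particular, the language of a single scale is viable if and only if it is a subset of one of $\Ltri$, $\Ltwo$, $\Ltop$, and $\Lbot$. In every market that is not large, $\langle\w{NEEN}\rangle$ is viable although it is a subset of neither union.
\end{corollary}

\begin{proof}
The first union includes none of \w{ENE}, \w{NE[EN]}, and \w{NNEN}. The second includes neither \w{NEN} nor \w{[EN]N[NE]}. So no obstruction applies to either.

Conversely, a viable language omits \w{ENE} or \w{NEN}, by O1. We use Lemma~\ref{lem:words} below, which is a statement about single rankings. If \w{ENE} is omitted, then O2 and O3 imply that an interior agent has all her own objects in her top two tiers, so her word is in $\Ltri$. If \w{NEN} is omitted, then O7 implies that an interior agent has at most two tiers with foreign objects. They are adjacent, so her word is in $\Ltwo$.

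Any finitely many words of one scale are contained in a single word of that scale. So if its language lies in a finite union of languages, it lies in one of them. Finally, O2 is the only obstruction that can apply to $\langle\w{NEEN}\rangle$.
\end{proof}

We also obtain the theorem of \citet{MW25} with the optimal size condition.

\begin{corollary}\label{cor:MW}
Consider the scales whose highest score is in $\mathcal N$ and in which some score of $\mathcal N$ is strictly below all of $\mathcal E$. Among these, viability is equivalent to $\mathcal E$ lying within the two highest scores if and only if the market is large.
\end{corollary}

\begin{proof}
If $\mathcal E$ lies within the two highest scores, the language is a subset of $\Ltri$, to which no obstruction applies. Otherwise it includes \w{NEEN} or \w{NNEN}, so O2 or O3 applies in a large market. In any other market, the scale $\mathcal E=\{1,2\}$, $\mathcal N=\{0,3\}$ has the viable language $\langle\w{NEEN}\rangle$.
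\end{proof}

The rest of this section proves that the obstructions rule out viability. We use a symmetry of two-agent markets. The \emph{dual} of a word is obtained by reversing it and interchanging \w{E} and \w{N}. Duality interchanges \w{ENE} and \w{NEN}, and it interchanges O6 and O11.

\begin{lemma}\label{lem:dual}
If $n=2$, a language is viable if and only if its dual is.
\end{lemma}

\begin{proof}
Exchange the two endowments, reverse both rankings, and map each allocation to the one with the two bundles exchanged. Each agent's word becomes its dual, and the list of endowment sizes is unchanged up to relabelling. An agent gains from $X$ to $Y$ at $U$ exactly when, under her reversed ranking, she gains from $O\setminus X$ to $O\setminus Y$ at $O\setminus U$. So solutions correspond to solutions.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
For each obstruction we give a profile at which every IR allocation has a challenge. A set appearing in a displayed ranking consists of tied objects. The symbol $\succsim$ stands for a strict preference or a tie, whichever gives a word of the language.

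\medskip\noindent\textbf{O1.}
Choose distinct $a,c\in\omega(1)$. Agent 1 ranks $\omega(1)-c\succ\text{foreign objects}\succ c$. Agent 2 ranks $a\succ\omega(2)\succ\text{all else}$. Minor agents have the word \w{EN}. The endowment is the only IR allocation. Trading $\{a,c\}$ for two objects of agent 2 is a challenge.

\medskip\noindent\textbf{O2--O6.}
Choose proper subsets $X\subsetneq\omega(1)$ and $Y\subsetneq\omega(2)$, and a set $S$ of objects owned by minor agents, as in the table below. There $x\in X$ and $y\in Y$, and in the last row $a\in X$. Call $X\cup Y\cup S$ the \emph{pool}, and put $C=(\omega(1)\cup\omega(2))\setminus(X\cup Y)$. Each minor agent $l$ ranks $X\cup Y\succ\omega(l)\succ\text{all else}$. Each of agents 1 and 2 ranks
\[
\text{her list}\ \succ\ \text{unlisted own objects}\ \succsim\ \text{unlisted foreign objects},
\]
where the last comparison is strict when her word is to be \w{NNEN}.
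\[
\footnotesize
\begin{array}{l|c|c|c|c|c|c}
&|X|,|Y|&S&\text{List of 1}&\text{List of 2}&\nu^1&\nu^2\\ \hline
\mathrm{O2}&3,3&\{a,a',a''\}&S\succ X&S\succ Y&(X+a,\ S-a)&(S-a,\ Y+a)\\
\mathrm{O3}&2,2&\{a,z\}&a\succ Y+z&a\succ X+z&(Y+z,\ a)&(a,\ X+z)\\
\mathrm{O4}&2,2&\{a\}&a\succ Y\succsim X&a\succ X\succsim Y&(Y+x,\ a)&(a,\ X+y)\\
\mathrm{O5}&3,2&\{a\}&\{a,y\}\succ X&a\succ X&(X+y,\ a)&(\{a,y\},\ X)\\
\mathrm{O6}&4,2&\emptyset&Y\succsim a\succ X-a&a\succ X-a&((X-a)\cup Y,\ a)&(Y+a,\ X-a)
\end{array}
\]
In O6, if the language includes \w{NBB} rather than \w{NNEN}, agent 2's list is $a\succ(X-a)\cup Y$.

Let $\mu$ be IR. Each agent $i\in\{1,2\}$ holds at most $|C\cap\omega(i)|$ objects outside the pool. This is because either her list includes her own part of the pool, or she ranks all unlisted foreign objects strictly below her endowment. No minor agent holds an object of $C$. Hence agents 1 and 2 hold all of $C$ and nothing else outside the pool, and they hold exactly $|X|$ and $|Y|$ pool objects. It follows that each minor agent keeps her own objects outside $S$.

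The last two columns define allocations $\nu^1$ and $\nu^2$ by giving the pool objects of agents 1 and 2. Their bundles are filled up from $C$. The remaining pool objects lie in $X\cup Y$ and replace $S$ in the minor agents' endowments. So each minor agent's bundle in $\nu^i$ dominates her bundle in $\mu$. Agent $i$ gains in $\nu^i$, since she receives more listed objects than she has pool objects in $\mu$.

One agent $j\in\{1,2\}$ does not hold $a$ in $\mu$ or, in O2, holds at most one object of $S$. Let $i$ be the other agent. Then $j$ also gains in $\nu^i$, at the upper set $\{p:p\succsim_j a\}$. So $\nu^i$ is a challenge.

\medskip\noindent\textbf{O7--O9.}
We again choose $X$, $Y$, and $S$, and define $C$ as above. Unless stated otherwise, agent $i\in\{1,2\}$ ranks
\[
C\cap\omega(i)\ \succsim\ C\setminus\omega(i)\ \succ\ L_i\ \succ\ \text{other foreign objects}\ \succsim\ \text{other own objects},
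\]
where $L_i$ is a set of three foreign objects. The set $C$ is an upper set for both agents. So in an IR allocation $\mu$ each of them holds exactly as many objects of $C$ as she owns. In each challenge below, one of them, $i$, gains because her worst object becomes strictly better. The other, $j$, gains because she receives one more object of $C$.

For O7, let $|X|=|Y|=2$, $|S|=3$, and $L_1=L_2=S$. A minor agent $l$ ranks $\omega(l)\setminus S\succ\text{foreign objects}\succ\omega(l)\cap S$. Agents 1 and 2 hold four objects outside $C$, so one of them, $i$, holds an object outside $C\cup S$. Give her $S$ and $k_i-3$ objects of $C$. Give $j$ the rest of $C$ and one object of $X\cup Y$. The other three objects of $X\cup Y$ replace $S$ in the minor agents' endowments, which gives each of them a best bundle.

For O8, let $X=\{x,c\}$, $Y=\{y,y'\}$, $|S|=2$, $L_1=S+y$, and $L_2=S+x$. Minor agents rank $O-c\succ c$, with word \w{BN}. So $c$ is held by some $i\in\{1,2\}$. Give her $L_i$ and $k_i-3$ objects of $C$. Give $j$ the rest of $C$ together with $c$, and give the remaining objects to the minor agents.

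For O9, let $X=\{x,x',c\}$, $Y=\{y,y'\}$, $S=\{z\}$, and $L_2=\{x,x',z\}$. Minor agents rank $O-c\succ c$, and agent 1 ranks
\[
C\cap\omega(1)\ \succsim\ C\setminus\omega(1)\ \succ\ \text{other foreign objects}\ \succsim\ \{x,x'\}\ \succ\ c .
\]
If 1 holds $c$, give her $\{x,x',z,y\}$ and $k_1-4$ objects of $C$, and give 2 the rest of $C$ together with $c$. If 2 holds $c$, give her $L_2$ and $k_2-3$ objects of $C$, and give 1 the rest of $C$ together with $c$ and $y$. In both cases $y'$ replaces $z$ in the minor agents' endowments.

\medskip\noindent\textbf{O10.}
We may assume that neither O7 nor O9 applies. Then $n=3$ and $\omega(3)=\{o,z\}$. The language omits \w{BN}, so it includes \w{ENN[NE]} and \w{EN[NE]E}. Use the profile for O9 with two changes. Agent 1 ranks $o$ together with $C\setminus\omega(1)$, and agent 3 ranks
\[
o\ \succ\ \text{foreign objects other than }c\ \succ\ c\ \succsim\ z .
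\]
In an IR allocation, each agent keeps her own objects in $C+o$. If 1 or 2 holds $c$, the challenges for O9 still work, since $\{o,y'\}$ is a best bundle for 3 and $C+o$ is an upper set for 1. If 3 holds $c$, then 1 holds two objects of $\{x,x',y,y'\}$. Trading these two for $\{o,c\}$ is a challenge.

\medskip\noindent\textbf{O11.}
By O6 and Lemma~\ref{lem:dual}, there is a profile without a solution for agents 1 and 2 alone. Add the minor agents with the word \w{EN}, and let 1 and 2 put the new objects in any existing tier that has a foreign object. Minor agents keep their endowments in every IR allocation, so every such allocation still has a challenge.
\end{proof}

\section{Existence Beyond the Trichotomous Domain}\label{sec:exist}

\paragraph{Proof roadmap.}
We first decompose challenges into chains of trades and dispose of bottom-endowed agents. We then prove two existence results for arbitrary numbers of agents (Propositions~\ref{prop:narrow} and~\ref{prop:two}). A third covers markets in which the minor agents own few objects (Proposition~\ref{prop:small}). Finally, we check that one of the three applies whenever no obstruction does.

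\subsection{Chains and Components}

A \emph{chain} from $i$ to $j$ at $\mu$ is a sequence of distinct objects $(o_1,\dots,o_t)$ with $o_1\in\mu(i)$ and $o_t\notin\mu(j)$ that has the following property. For each $h\ge2$, the holder of $o_h$, called an \emph{intermediary}, does not hold $o_{h-1}$ and is indifferent between the two objects. To \emph{execute} the chain, $i$ gives up $o_1$, each intermediary replaces $o_h$ by $o_{h-1}$, and $j$ receives $o_t$.

Suppose that disjoint chains form a cycle through distinct agents. We allow a \emph{loop}, which is a single chain from an agent to herself. Executing these chains yields an allocation. Up to equivalence, each agent on the cycle swaps the first object of her outgoing chain for the last object of her incoming chain, and no other agent is affected.

Let $\nu$ be a challenge to $\mu$. For each $i$, pair as many objects of $\nu(i)\setminus\mu(i)$ as possible with objects of $\mu(i)\setminus\nu(i)$ from the same tier. Let $\In_i$ and $\Out_i$ be the unpaired objects that she receives and gives up. These sets have equal size, have no tier in common, and are non-empty exactly when $i$ gains. If she gains at $U$, then
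\begin{equation}\label{eq:gain}
|\In_i\cap U|>|\Out_i\cap U|\qquad\text{and}\qquad|\Out_i\setminus U|>|\In_i\setminus U| .
\end{equation}
Following objects from their holders in $\mu$ to their holders in $\nu$, and onward through the pairs, gives disjoint chains. Their first objects are exactly the members of the sets $\Out_i$, and their last objects are exactly the members of the sets $\In_i$. We call them the \emph{chains of $\nu$}.

\begin{lemma}\label{lem:bottom}
Suppose that a profile has a solution after all bottom-endowed agents are made indifferent among all objects. Then it has a solution.
\end{lemma}

\begin{proof}
Let $J$ be the set of bottom-endowed agents, and let $\mu^0$ be a solution of the modified profile. Consider the allocations that give each agent outside $J$ a bundle equivalent to her bundle in $\mu^0$. Among these, let $\mu$ maximize $(u_i)_{i\in J}$ lexicographically. Then $\mu$ is IR, and it is also a solution of the modified profile. So in any challenge $\nu$ to $\mu$, only agents in $J$ gain.

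Let $i$ be the first agent in $J$ who gains, say at $U$. Suppose that a chain of $\nu$ ending in $\In_i\cap U$ starts at another agent $j$. Execute it and give $j$ an object of $\Out_i\setminus U$. If there is no such chain, then by \eqref{eq:gain} some loop at $i$ starts outside $U$ and ends in $U$, and we execute that loop. In both cases $u_i$ rises, while earlier agents and agents outside $J$ have equivalent bundles. This contradicts the choice of $\mu$.
\end{proof}

A totally indifferent agent is top-endowed. So \emph{from now on we assume that every agent is top-endowed or interior}. Top-endowed agents never gain from an IR allocation. We also assume that one of two cases holds.
\begin{description}
\item[Case I.] No agent's word contains \w{ENE}. Let $G_i$ be the set of objects that $i$ ranks strictly above her worst own object, and let $M_i$ be $G_i$ without her top tier.
\item[Case II.] No agent's word contains \w{NEN}. Let $G_i$ be the set of objects that $i$ ranks strictly below her best foreign object, and let $M_i$ be $G_i$ without her bottom tier.
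\end{description}
The members of $M_i$ are $i$'s \emph{middle} objects. They form a union of consecutive tiers. In Case II, an object is \emph{locked} if its owner ranks it strictly above all foreign objects. All other objects, and all objects in Case I, are \emph{free}.

\begin{lemma}\label{lem:IR}
In Case I, a bundle $X$ dominates $\omega(i)$ if and only if it has no object below $i$'s worst own object and $|X\cap G_i|\ge|\omega(i)\cap G_i|$. In Case II, $X$ dominates $\omega(i)$ if and only if it includes $i$'s locked objects and $|X\cap G_i|\le|\omega(i)\cap G_i|$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $U$ be an upper set. We show that $|X\cap U|\ge|\omega(i)\cap U|$.

In Case I, if $U\not\subseteq G_i$, then $X\subseteq U$. If $U$ has no own object, there is nothing to prove. Otherwise $G_i\setminus U\subseteq\omega(i)$, because \w{ENE} is excluded. Hence $|X\cap U|\ge|X\cap G_i|-|G_i\setminus U|\ge|\omega(i)\cap U|$.

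In Case II, if $U$ has no foreign object, then $U\subseteq X$. If $U$ has all foreign objects, then $X\setminus U\subseteq\omega(i)\setminus U$. Otherwise $O\setminus G_i\subseteq U$, and $U\cap G_i$ has no own object because \w{NEN} is excluded. Hence $|X\cap U|\ge|X\setminus G_i|\ge|\omega(i)\setminus G_i|=|\omega(i)\cap U|$.
\end{proof}

The next lemma links middle objects to the words in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:words}
Let $i$ be interior.
\begin{enumerate}
\item[(a)] In Case I, she has at most $k_i-1$ own middle objects. Her word contains \w{NE[EN]} if she has an own middle object, \w{NNEN} if she has middle objects and all are foreign, and \w{N[NE][EN]} if she has middle objects of both kinds.
\item[(b)] In Case II, she has at most $k_i-2$ own middle objects. Her word contains \w{[EN]N[NE]} if three of her tiers have foreign objects, \w{ENEE} or \w{BBE} if she has an own middle object, and \w{[EN][NE]E} if she has middle objects of both kinds.
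\end{enumerate}
Moreover, in Case II, if any agent's word does not contain \w{BN}, then each own object that she ranks strictly above some foreign object is locked.
\end{lemma}

\begin{proof}
Let $t$ be a best foreign object and $c$ a worst own object. Since $i$ is interior, $t\succ c$, and there are an own object $e$ and a foreign object $q$ with $e\succ q$. Below, $m$ is an own middle object and $m'$ is a foreign one.

(a) A foreign object above $c$ is weakly above all own objects. So $t$ is in the top tier and $c\succsim q$. Also $c\notin M_i$. The first and third words come from $t\succ m\succ c\succsim q$ and $t\succ m'\succsim m\succ c\succsim q$. If all middle objects are foreign, then $m'\succsim e$ forces $e\sim c$, so $t\succ m'\succ c\succ q$.

(b) An own object below $t$ is weakly below all foreign objects. So $c$ is in the bottom tier and $e\succsim t$. Neither $e$ nor $c$ is a middle object. Three tiers with foreign objects, preceded by $e$ and followed by $c$, give the first word. If $m$ exists, then either $e\succ t\succ m\succ c$, or $e\sim t\succ q\succsim m\succ c$. Each of these contains \w{ENEE} or \w{BBE}. The last word comes from $e\succsim t\succ m'\succsim m\succ c$.

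For the final claim, an own object above some foreign object is weakly above $t$, and a tie would produce \w{BN}.
\end{proof}

Let $g(\mu)=\sum_i|\mu(i)\cap G_i|$ in Case I and $g(\mu)=\sum_i|\mu(i)\setminus G_i|$ in Case II. Let $\mathcal M^*$ be the set of IR allocations that maximize $g$. An improvement cannot lower any term of $g$. So an improvement of a member of $\mathcal M^*$ stays in $\mathcal M^*$ and preserves every $|\mu(i)\cap G_i|$.

Given a challenge $\nu$ to an IR allocation $\mu$, we define a directed multigraph on the agents who gain.
\begin{description}
\item[Case I.] Let $U_i$ be the smallest upper set at which $i$ gains. The arcs are the chains of $\nu$ that end in the receiver's set $U_i$. By \eqref{eq:gain}, every vertex has an incoming arc. Let $K$ be a strongly connected component that no arc enters from outside.
\item[Case II.] Let $U_i$ be the largest upper set at which $i$ gains. The arcs are the chains of $\nu$ that start outside the sender's set $U_i$. By \eqref{eq:gain}, every vertex has an outgoing arc. Let $K$ be a strongly connected component that no arc leaves.
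\end{description}
Every arc of $K$ lies on a cycle of $K$. For $i\in K$, let $A_i$ and $D_i$ be the sets of objects that she receives and gives up along the arcs of $K$. These sets are non-empty, and $\sum_{i\in K}|A_i|=\sum_{i\in K}|D_i|$. By \eqref{eq:gain},
\begin{equation}\label{eq:count}
\begin{aligned}
&\text{in Case I,}&&A_i=\In_i\cap U_i&&\text{and}&&|A_i|>|D_i\cap U_i|;\\
&\text{in Case II,}&&D_i=\Out_i\setminus U_i&&\text{and}&&|D_i|>|A_i\setminus U_i| .
\end{aligned}
\end{equation}
A \emph{swap} of $i$ is an exchange of an object of $D_i$ for an object of $A_i$.

Call $i$ \emph{simple} if she is top-endowed, or if Case I holds and either $k_i=1$ or $|M_i|\le1$, or if Case II holds and $k_i\le2$.

\begin{lemma}\label{lem:K}
In Case I, $U_i\subseteq G_i$. In Case II, $O\setminus U_i\subseteq G_i$. Executing a cycle of $K$ preserves IR and does not lower $g$. If $\mu\in\mathcal M^*$, then $A_i\cup D_i\subseteq G_i$ for all $i\in K$. Every swap of a simple agent in $K$ gives her a strictly better object.
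\end{lemma}

\begin{proof}
In Case I, $U_i$ omits an object of $\mu(i)$, and that object is weakly above her worst own object. In Case II, $U_i$ has an object that she does not hold, and that object is weakly below her best foreign object. This gives the inclusions. So on a cycle, each agent receives an object of $G_i$ in Case I and gives one up in Case II. Lemma~\ref{lem:IR} shows that IR is preserved and $g$ does not fall. If an object of $A_i\cup D_i$ were outside $G_i$, a cycle through its arc would raise $g$.

Now let $i\in K$ be simple. She is interior, and the claim is immediate if $k_i=1$. Suppose that Case I holds and $|M_i|\le1$. If $U_i$ is her top tier, then $A_i\subseteq U_i$ and $D_i$ is disjoint from $U_i$. Otherwise $\In_i$ has no top object, by minimality of $U_i$. Then $|A_i|=1$, and $D_i$ is again disjoint from $U_i$ by \eqref{eq:count}. In Case II, she owns an object outside $G_i$, so she holds at most one object of $G_i$. Then $|D_i|=1$, and $A_i\subseteq U_i$ by \eqref{eq:count}.
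\end{proof}

\subsection{Two General Existence Results}

Call an agent \emph{narrow} if she is top-endowed, owns at most two objects, or has at most two middle objects.

\begin{proposition}\label{prop:narrow}
In either case, a solution exists if all agents except at most one are narrow.
\end{proposition}

Trichotomous agents fall under Case I and have no middle objects, so this extends the existence result of \citet{MW25}. The bounds are tight. In our profile for O3 with $k_1=k_2=3$, two agents have three middle objects each and the others have none.

\begin{proof}
Let $i^*$ be an agent such that all others are narrow. For each $i\ne i^*$ we define a function $\phi_i$ of her bundle that takes the same value on equivalent bundles. It will have the following properties whenever $\mu\in\mathcal M^*$ and $i\in K$.
\begin{enumerate}
\item[(i)] No swap lowers $\phi_i$.
\item[(ii)] In Case I, if $|D_i|\ge2$, there is an object of $D_i$ such that every swap giving it up raises $\phi_i$. In Case II, if $|A_i|\ge2$, there is an object of $A_i$ such that every swap receiving it raises $\phi_i$.
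\end{enumerate}
For a simple agent, $\phi_i=u_i$ works by Lemma~\ref{lem:K}. Three kinds of narrow agent remain.

\emph{Case I with $k_i=2$.} For a bundle $\{x,x'\}$ with $x\succsim_i x'$, let $\phi_i=2u_i(x')+\mathbf 1[x\succ_i x']$. Her worse object $x'$ is outside $U_i$, so it is strictly below every object of $A_i$. Hence giving up $x$ does not lower $\phi_i$, and giving up $x'$ raises it.

\emph{Case I with $k_i>2$ and $|M_i|=2$.} Let $\phi_i=0$ if she holds both middle objects, and $\phi_i=1$ otherwise. If $U_i$ is her top tier, then $D_i\subseteq M_i$ and each swap trades a middle object for a top one. So (i) and (ii) hold. Otherwise $A_i\subseteq M_i$, by minimality of $U_i$. If $|A_i|=1$, then \eqref{eq:count} gives $D_i\subseteq M_i\setminus A_i$. If $|A_i|=2$, then she holds no middle object and $U_i=G_i$, so \eqref{eq:count} gives $|D_i|=1$. In both subcases $|D_i|=1$ and swaps leave $\phi_i$ unchanged.

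\emph{Case II with $k_i>2$ and $|M_i|=2$.} Let $\phi_i=1$ if she holds a middle object, and $\phi_i=0$ otherwise. If $O\setminus U_i$ is her bottom tier, then $A_i\subseteq M_i$ and each swap trades a bottom object for a middle one. So (i) and (ii) hold. Otherwise $D_i\subseteq M_i$, by maximality of $U_i$. If $|D_i|=1$, then \eqref{eq:count} gives $A_i\subseteq M_i\setminus D_i$. If $|D_i|=2$, then she holds both middle objects and $O\setminus U_i=G_i$, so \eqref{eq:count} gives $|A_i|=1$. In both subcases $|A_i|=1$ and swaps leave $\phi_i$ unchanged.

Choose $\mu\in\mathcal M^*$ to maximize $\bigl(\sum_{i\ne i^*}\phi_i,\ u_{i^*},\ \sum_iu_i\bigr)$ lexicographically, and suppose that it has a challenge. Consider Case I. By (i) and (ii), $|D_i|=1\le|A_i|$ for each $i\in K$ other than $i^*$. If $i^*\in K$, it follows that $|D_{i^*}|\ge|A_{i^*}|$. By \eqref{eq:count}, one of her outgoing arcs then starts outside $U_{i^*}$, and a cycle through it raises $u_{i^*}$. If $i^*\notin K$, then $|A_i|=1$ for all $i\in K$. By \eqref{eq:count}, any cycle of $K$ then raises $u_i$ for every agent on it. Both conclusions contradict the choice of $\mu$. In Case II, interchange the roles of $A_i$ and $D_i$, and use an arc that ends in $U_{i^*}$.
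\end{proof}

\begin{proposition}\label{prop:two}
In Case II, suppose that every interior agent has at most two tiers with foreign objects. Then every undominated member of $\mathcal M^*$ is a solution.
\end{proposition}

\begin{proof}
For an interior agent $i$, every object of $G_i$ is weakly below every foreign object. Suppose that an undominated $\mu\in\mathcal M^*$ has a challenge. Some $i\in K$ has $|A_i|\ge|D_i|$, so by \eqref{eq:count} there is $y\in A_i\cap U_i$. Take any $z\in D_i$. Then $y\succ_i z$ and $y\in G_i$, so $i$ owns $z$.

The arc ending with $y$ starts with some $x\in D_j$. If $j=i$, this loop is an improvement. Otherwise, execute the arc and hand $z$ from $i$ to $j$. Since $z$ is foreign to $j$ and $x\in G_j$, we have $z\succsim_j x$. So we again obtain an improvement, a contradiction.
\end{proof}

An undominated member of $\mathcal M^*$ is obtained by maximizing $\sum_iu_i$ on $\mathcal M^*$.

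\subsection{Markets with Few Minor Objects}

In this subsection, agents 1 and 2 are interior and all minor agents are simple. We write $\{i,j\}=\{1,2\}$. Let $\mathcal M^{**}$ be the set of maximizers of $\sum_{l\ge3}u_l$ on $\mathcal M^*$. It is closed under improvements.

A \emph{fork toward $i$} at $\mu$ consists of three disjoint chains, all of whose intermediaries are minor. Two \emph{prongs} run from $j$ to $i$, start in $M_j$, and end in $M_i$. A \emph{handle} runs from $i$ to $j$, starts in $G_i$, and ends in $G_j$. We require that executing the handle with either prong strictly benefits $j$ in Case I, and strictly benefits $i$ in Case II. If $\mu\in\mathcal M^{**}$, the resulting allocation is also in $\mathcal M^{**}$.

\begin{lemma}\label{lem:fork}
If $\mu\in\mathcal M^{**}$ is undominated and is not a solution, it has a fork.
\end{lemma}

\begin{proof}
Take a challenge. By Lemma~\ref{lem:K}, a cycle of $K$ through a minor agent would raise $\sum_{l\ge3}u_l$ within $\mathcal M^*$. So $K\subseteq\{1,2\}$. As $\mu$ is undominated, every loop starts with an object weakly better than the one it ends with. Hence the inequalities in \eqref{eq:count} remain true after loops are discarded. In particular, $K=\{1,2\}$.

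Call an arc between the two agents \emph{good} if it starts outside the sender's set $U$ and ends inside the receiver's set $U$. Two good arcs in opposite directions would form an improvement. So we may assume that none of the $p\ge1$ arcs from $i$ to $j$ is good. In either case, the two inequalities in \eqref{eq:count} then say that there are at least $p+1$ arcs from $j$ to $i$, and that at most $p-1$ of them are not good. Take two good ones as prongs, and take any arc from $i$ to $j$ as the handle.

Suppose that one of these chains has its sender or its receiver as an intermediary. Cutting it there gives a loop and a shorter chain between the same two agents. Since the loop is not an improvement, the shorter chain starts with a weakly worse object for the sender and ends with a weakly better one for the receiver. Repeating this, we may assume that all intermediaries are minor. The prongs remain good. The handle still ends in $U_j$ in Case I and still starts outside $U_i$ in Case II.

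Execute the handle with a prong. By Lemmas~\ref{lem:IR} and~\ref{lem:K}, this preserves IR and does not lower $g$. Maximality of $g$ then places both objects of each agent's swap in her set $G$. The trade strictly benefits $j$ in Case I and $i$ in Case II, so it strictly harms the other agent. Thus both agents rank their prong objects strictly below their handle object in Case I, and strictly above it in Case II. The prong objects are therefore middle objects.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Suppose that there is no solution. Then there are undominated $\mu,\mu'\in\mathcal M^{**}$ that give each minor agent equivalent bundles, such that $\mu$ has a fork toward 1, $\mu'$ has a fork toward 2, and $\mu'(1)\setminus\mu(1)$ has at most one object of $G_1$.
\end{lemma}

\begin{proof}
Give each minor agent one \emph{account} per tier. Give each $i\in\{1,2\}$ two accounts, one for $G_i$ and one for its complement. Fix a member of $\mathcal M^{**}$, and let $\mathcal A$ be the set of IR allocations that have the same number of objects as it has in every account. Then $\mathcal A\subseteq\mathcal M^{**}$, and $\mathcal A$ is closed under improvements and under executing a handle with a prong.

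For $\lambda>0$, the maximizers of $u_1+\lambda u_2$ on $\mathcal A$ are undominated, so each has a fork. For small $\lambda$ they maximize $u_1$ and have no fork that benefits 1. For large $\lambda$ they have no fork that benefits 2. Consider the set of $\lambda$ for which some maximizer has a fork toward 1, and the corresponding set for 2. These sets are non-empty, are closed in $(0,\infty)$, and cover it. So they share a point $\lambda$. For this $\lambda$, choose maximizers $\mu$ and $\mu'$ with forks toward 1 and 2, respectively, that assign as few objects differently as possible.

View each object that changes hands as an arc from its account in $\mu$ to its account in $\mu'$. In-degrees equal out-degrees, so these arcs decompose into cycles, each of which visits an account at most once. By Lemma~\ref{lem:IR}, carrying out any of these cycles from $\mu$ gives a member of $\mathcal A$. So no cycle raises the objective. Their total effect is zero, so none changes it.

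If there were two or more cycles, carrying out one would give a maximizer that is closer to each of $\mu$ and $\mu'$ than they are to each other. This maximizer has a fork in one direction or the other, which contradicts minimality. So there is at most one cycle, and the claim follows.
\end{proof}

Let $S$ be the set of free objects owned by minor agents, and put $s=|S|$. In an IR allocation every agent keeps her locked objects, so the minor agents hold exactly $s$ free objects. No locked object lies on a chain of a fork, because it is outside its owner's set $G$ and she holds its entire tier. Say that the minor agents are \emph{passive} if each of them who owns a free object is indifferent among all objects.

\begin{proposition}\label{prop:small}
Suppose that agents 1 and 2 are interior and all minor agents are simple. A solution exists under each of the following conditions.
\begin{enumerate}
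\item[(a)] The set $M_1\cap M_2$ has at most $2-s$ free objects.
\item[(b)] Case II holds, and for $i=1,2$ the set $G_i$ has at most three free objects that are foreign to $i$.
\item[(c)] Case II holds, the minor agents are passive, $s=2$, and $M_1\cap M_2\subseteq S$.
\item[(d)] Case II holds, the minor agents are passive, $s\in\{1,2\}$, $k_1\le4$, and the words of agents 1 and 2 do not contain \w{BN}.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there is no solution. In parts (a), (c), and (d), let $\mu$ and $\mu'$ be as in Lemma~\ref{lem:adjacent}.

\medskip\noindent(a)
A prong is either a single free object of $M_1\cap M_2$, or it includes a free object held by a minor agent. At any allocation with a fork, there are at most two objects of these two kinds, and the two prongs are disjoint. So there are exactly two, none is of both kinds, and they are the last objects of the two prongs. In particular, at $\mu'$ agent 1 holds every free object of $M_1\cap M_2$, and every free object held by a minor agent is in $M_2$.

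Let $y\in M_1$ be the last object of a prong at $\mu$. We claim that $y\in\mu'(1)$. This is clear if $y\in M_2$. Otherwise the prong is $(x,y)$, where $x\in M_2$, a minor agent $l$ holds $y$, and $x\sim_l y$. Since $\mu$ is undominated, $x\succsim_2y$. As $M_2$ consists of consecutive tiers, agent 2 ranks $y$ strictly below all of $M_2$.

At $\mu'$, agent $l$ holds some $y'\sim_l y$. This object is free, so $y'\in M_2$. If 2 held $y$ at $\mu'$, trading it for $y'$ would be an improvement. No minor agent holds $y$ at $\mu'$, since $y\notin M_2$. This proves the claim. It applies to both prongs, which contradicts Lemma~\ref{lem:adjacent}.

\medskip\noindent(b)
For $i=1,2$, let $w_i$ be $i$'s worst free foreign object. It exists because $j$ is interior. Let $M_i'$ be the set of free objects in $G_i$ that are strictly above $w_i$. These objects are foreign, since \w{NEN} is excluded. So $|M_i'|\le2$. Let $\phi_i=1$ if $i$ holds an object of $M_i'$, and $\phi_i=0$ otherwise. Put
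\[
\psi_i=\sum_{o\in\mu(i)}\min\{u_i(o),u_i(w_i)\}.
\]
Choose $\mu\in\mathcal M^{**}$ to maximize $(\phi_1+\phi_2,\ \psi_1+\psi_2,\ u_1+u_2)$ lexicographically. An improvement preserves $|\mu(i)\cap G_i|$, so it lowers neither $\phi_i$ nor $\psi_i$. Hence $\mu$ is undominated and has a fork, say toward $i$.

Let $c$ be the first object of the handle. Select the prong whose first object is weakly worse for $j$ than that of the other prong. Giving up this object does not lower $\phi_j$.

If $c\succsim_i w_i$, the last objects of the two prongs make up all of $M_i'$. Executing the handle with the selected prong then raises $\phi_i$ from 0 to 1.

If $w_i\succ_i c$, then $i$ owns $c$, so $c\succsim_j w_j$. Execute the selected prong and hand $c$ directly to $j$. Each of the two agents gives up an object of her set $G$, so the result is in $\mathcal M^{**}$. None of $\phi_1$, $\phi_2$, and $\psi_j$ falls, and $\psi_i$ rises. Both outcomes contradict the choice of $\mu$.

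\medskip\noindent(c)
Consider a fork toward $i$ at an undominated IR allocation, and let $c$ be the first object of its handle. Since the minor agents are passive, every free object that they hold is weakly below $c$ for $i$. Otherwise she could trade $c$ for it. So both prongs are single objects $y,y'\in M_1\cap M_2$, held by $j$, with $y,y'\succ_i c$.

Under (c), it follows that $\{y,y'\}=S$. Thus agent 2 holds $S$ at $\mu$ and agent 1 holds $S$ at $\mu'$. This contradicts Lemma~\ref{lem:adjacent}.

\medskip\noindent(d)
Let $T_i$ be the set of $i$'s free own objects. By the last claim of Lemma~\ref{lem:words}, she ranks these weakly below all foreign objects, and she has a locked object. So $|T_i|\le3$. She holds exactly $|T_i|$ free objects in any IR allocation, and she holds the two prongs at $\mu$ or at $\mu'$. So $|T_i|\ge2$. Take a fork toward $i$ at $\mu$ or $\mu'$, with $y$, $y'$, and $c$ as in the first paragraph of part (c).

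Suppose that a prong, say $y$, is in $T_i$. Then $c$ and the $s$ free objects held by minor agents are strictly below $y$, so they are in $T_i$. Hence $s=1$ and $|T_i|=3$. Agent $j$ holds no object of $T_j$, since trading it for $c$ would be an improvement. So $i$ holds all of $T_j$ as well as $c$, and $|T_j|<|T_i|$.

Suppose instead that $y,y'\notin T_i$. Then $j$ holds at most one object of $T_i$, so some $v\in T_i$ is held by $i$ or by a minor agent. Assume that a prong, say $y$, is in $T_j$. If $c\in T_i$, trading $c$ for $y$ is an improvement. If not, then $y\succ_i c\succsim_i v$. In that case give $y$ to $i$ and $v$ to $j$, and give $c$ to the holder of $v$ if she is minor. This is again an improvement. So neither prong is in $T_j$, and $\{y,y'\}=S$.

If $s=1$, the two forks therefore give both $|T_1|<|T_2|$ and $|T_2|<|T_1|$. If $s=2$, we reach the same contradiction as in part (c).
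\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
Suppose that no obstruction applies, and take a profile in the domain.

First let $k_2=1$, and let $\mu$ be an undominated IR allocation. Suppose that it has a challenge, and form $K$ as in Case I. The construction and \eqref{eq:count} do not use the restriction on words. Every agent $l\ne1$ in $K$ has $|A_l|=|D_l|=1$ and benefits from her swap. If $1\in K$, then $|A_1|=|D_1|$, so one of her outgoing arcs starts outside $U_1$. Hence some cycle of $K$ is an improvement, a contradiction. So $\mu$ is a solution.

Now let $k_2\ge2$. By O1, the language omits \w{ENE} or \w{NEN}, so Case I or Case II holds. If $n=2$, only O1, O6, and O11 can apply, so no obstruction applies to the dual language either. By Lemma~\ref{lem:dual}, we may therefore assume that $r\ge1$ in Case I. By Lemma~\ref{lem:bottom}, we may make all bottom-endowed agents totally indifferent. The words of the other agents still belong to the language.

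If $k_2=2$, Proposition~\ref{prop:narrow} applies. So let $k_2\ge3$. If $r\le2$, all minor agents are narrow, so by Proposition~\ref{prop:narrow} we may then assume that agents 1 and 2 are interior. We use Lemma~\ref{lem:words} throughout.

\medskip\noindent\textbf{Case I.}
By O4, no interior agent has both own and foreign middle objects.

Suppose that $r\ge2$. By O3, interior agents have only own middle objects. If $k_2=3$, all agents other than 1 are narrow. If $k_2\ge4$ and $r\ge3$, then by O2 no interior agent has a middle object. Proposition~\ref{prop:narrow} covers both situations. If $r=2$, the minor agents are simple and $M_1\cap M_2=\emptyset$, so Proposition~\ref{prop:small}(a) applies.

Suppose that $r=1$. The minor agent is simple. If $M_1\cap M_2\subseteq\omega(3)$, Proposition~\ref{prop:small}(a) applies. Otherwise some object is an own middle object for one of agents 1 and 2 and a foreign middle object for the other. By O5, $k_1=3$. The first of these two agents is then narrow, and Proposition~\ref{prop:narrow} applies.

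\medskip\noindent\textbf{Case II.}
By Proposition~\ref{prop:two}, we may assume that the language includes \w{[EN]N[NE]}. By O7, $r\le2$, so the minor agents are simple. By the last claim of Lemma~\ref{lem:words}, if the language omits \w{BN}, then every agent who is not totally indifferent has a locked object.

Suppose that neither 1 nor 2 has an own middle object. Then all objects of $M_1\cap M_2$ are owned by minor agents. If $s\le1$, Proposition~\ref{prop:small}(a) applies. If $s=2$, then O8 shows that the language omits \w{BN}. No minor agent has a locked object, so the minor agents are passive and Proposition~\ref{prop:small}(c) applies.

Suppose finally that some $i\in\{1,2\}$ has an own middle object. By O11, $k_1\le4$. If all her middle objects are own, she is narrow and Proposition~\ref{prop:narrow} applies. Otherwise the language includes \w{[EN][NE]E}, and two possibilities remain.

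If the language includes \w{BN}, then O8 and O9 give $k_1+r\le4$. So each of agents 1 and 2 has at most four foreign objects, the best of which is outside her set $G$. Proposition~\ref{prop:small}(b) applies.

If the language omits \w{BN}, then agents 1 and 2 have locked objects, so each has at most $k_1-1+s$ free foreign objects. If $s=0$, Proposition~\ref{prop:small}(b) applies. If $s\ge1$ and the minor agents are passive, Proposition~\ref{prop:small}(d) applies. Otherwise some minor agent owns both a locked and a free object, so $k_3=2$ and $s=1$. Then O10 gives $k_1=3$, and Proposition~\ref{prop:small}(b) applies.
\end{proof}

\end{document}
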